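\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,bbm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbbm{1}}

\title{Normed amenability over non-Archimedean fields \\ via Ponzi schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Fournier-Facio's characterization of the totally disconnected locally compact groups that carry a bounded invariant mean with values in a non-Archimedean valued field, including the formula for the least norm of such a mean. The main step is to show that these groups are locally elliptic. The known argument uses $p$-adic Haar integration, convolution and an analogue of Reiter's property. We use instead that every infinite connected locally finite graph carries an integer flow of divergence $1$. Such a flow may be unbounded over the reals, but it is bounded over every non-Archimedean field. The proof is the same in all characteristics, and it recovers Schikhof's theorem on means of norm $1$ without using it.
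\end{abstract}

\noindent \textit{Mathematics Subject Classification}. 22D05, 43A07, 46S10.

\section{Introduction}

Let $G$ be a totally disconnected locally compact (t.d.l.c.) group and $\K$ a non-Archimedean valued field. We write $C_b(G,\K)$ for the space of bounded continuous functions $G \to \K$, with the supremum norm and the action $(g \cdot f)(x) = f(g^{-1}x)$. The following notion is studied in \cite{FF}.

\begin{definition}
An \emph{invariant mean} is a bounded linear map $m : C_b(G,\K) \to \K$ with $m(\one_G) = 1$ and $m(g \cdot f) = m(f)$ for all $g$ and $f$. If there is one, $G$ is \emph{normed $\K$-amenable}, and $\|G\|_\K$ denotes the infimum of the operator norms of invariant means. For $\K = \mathbb{Q}_p$ one says \emph{normed $p$-adic amenable} and writes $\|G\|_p$.
\end{definition}

Two conditions turn out to govern this property. The group $G$ is \emph{locally elliptic} if each of its finite subsets lies in a compact subgroup, or equivalently if it is a directed union of compact open subgroups (Lemma \ref{elliptic}). It is \emph{$n$-free} if $n$ divides no finite index $[U:V]$ of open subgroups $V \leq U \leq G$, and \emph{$p^\mathbb{N}$-free} if it is $p^k$-free for some $k \geq 1$. Our goal is a simple proof of the following result \cite[Theorem 1.9]{FF}.

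\begin{theorem}[Fournier-Facio]
\label{main p}
The normed $p$-adic amenable groups are exactly the t.d.l.c. groups that are both locally elliptic and $p^\mathbb{N}$-free. For such a group, $\|G\|_p$ is the largest power of $p$ that divides a finite index $[U:V]$ of open subgroups $V \leq U \leq G$; that is, the least $p^k \geq 1$ for which $G$ is $p^{k+1}$-free.
\end{theorem}

We will also prove its versions over other fields. To state them together, we set
$$i_\K(G) := \sup \left\{ \big|[U:V]\big|_\K^{-1} \;:\; V \leq U \leq G \text{ open subgroups},\ [U:V] < \infty \right\} \in [1,\infty],$$
where the index is seen as an element of $\K$, and $0^{-1} = \infty$. There are three possibilities. If the residue field of $\K$ has characteristic $0$, then $i_\K(G) = 1$. If $\K$ has characteristic $p > 0$, then $i_\K(G)$ is $1$ when $G$ is $p$-free and $\infty$ otherwise. In the remaining case we normalize the valuation to be $p$-adic on $\mathbb{Q}$. Then $i_\K(G)$ is finite exactly when $G$ is $p^\mathbb{N}$-free, and it is the power of $p$ appearing in Theorem \ref{main p}.

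\begin{theorem}
\label{main}
A t.d.l.c. group $G$ is normed $\K$-amenable if and only if $i_\K(G) < \infty$ and $G$ is:
\begin{enumerate}
\item locally elliptic, when $\K$ is spherically complete;
\item compact, when $\K$ is complete but not spherically complete;
\item finite, when $\K$ is not complete.
\end{enumerate}
In this case $\|G\|_\K = i_\K(G)$, and some invariant mean has exactly this norm.
\end{theorem}

Theorem \ref{main p} is the case $\K = \mathbb{Q}_p$. Items 1 and 2, with the last sentence, are \cite[Theorems 6.1 and 6.2, Corollary 6.4]{FF}. Item 3 shows that completeness is needed in \cite[Theorem 6.1]{FF}, where it is not listed as a hypothesis. The cohomological results of \cite{FF} are not revisited here. \\

Means of norm $1$ were characterized by Schikhof \cite{Schik}, whose theorem is the case $i_\K(G) = 1$ of Items 1 and 2. Means of arbitrary norm on discrete groups also appear in a preprint of Kuzmenko \cite{Kuz}. It is stated there, with reference to Schikhof's proof, that over a spherically complete field they exist precisely on locally finite groups. The index condition cannot be omitted, however, as the Pr\"ufer $p$-group over $\mathbb{Q}_p$ shows.

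The difficult part of Theorem \ref{main p} is local ellipticity. The argument in \cite[Section 4]{FF}, which follows Schikhof's, starts from the existence and uniqueness of a $p$-adic Haar integral. It then combines the modular function, convolution and the Hahn--Banach Theorem to establish an analogue of Reiter's property. The converse and the passage to other fields rely on Schikhof's theorem, on permanence properties of normed amenability, and on van Rooij's description of the dual of $C_b(G,\K)$. \\

Our proof is modelled on the case $G = \mathbb{Z}$. The function $f(n) = n$ is \emph{bounded} as a map to $\K$, and it differs from its translate by the constant $1$. So there is no invariant mean. In general, suppose that a finite set $S \subset G$ lies in no compact subgroup, and let $U$ be a compact open subgroup. Then all components of the Schreier graph of $S$ on $G/U$ are infinite. Sending one unit from every vertex to infinity gives integer-valued functions $f_s$ with
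$$\one_G = \sum_{s \in S} (f_s - s \cdot f_s),$$
and again there is no invariant mean.

Such flows are the tails, or Ponzi schemes, of Block and Weinberger \cite{BW}, for whom \emph{bounded} real flows characterize non-amenability. That unbounded ones always exist is folklore: it expresses the vanishing of locally finite homology in degree $0$. On Cayley graphs, Nowak and \v{S}pakula \cite[Theorem 3.1]{NS} even construct real flows of linear growth, starting from the same example on $\mathbb{Z}$. Our contribution is the observation that, since the integers are bounded in $\K$, this elementary fact replaces all of the harmonic analysis. The flow on $\mathbb{Z}$ also gives a short proof of compactness in Item 2. The other steps are direct forms of known arguments, and are credited where they occur. \\

\textbf{Outline.} Section \ref{s preli} collects the standard facts that we need. Section \ref{s sc} proves Item 1 of Theorem \ref{main}, and with it Theorem \ref{main p}. Section \ref{s other} treats the remaining fields.

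\section{Preliminaries}
\label{s preli}

\textbf{Notations and conventions.} Throughout, $G$ is a Hausdorff t.d.l.c. group. The valuation $|\cdot|$ of $\K$ may be trivial. By the ultrametric inequality, $|n| \leq 1$ for every integer $n$. The norm $\|m\|_{op}$ of a linear form $m$ is the least $C$ with $|m(f)| \leq C \|f\|_\infty$ for all $f$. \\

The field $\K$ is \emph{spherically complete} if every decreasing sequence of closed balls has a common point. This implies completeness, and it holds for $\mathbb{Q}_p$, whose balls are compact. We use two classical theorems.

\begin{theorem}[van Dantzig \cite{vD}]
Every neighbourhood of the identity in $G$ contains a compact open subgroup.
\end{theorem}

In particular, let $U$ be a compact open subgroup, $f : U \to \K$ a continuous function and $\varepsilon > 0$. By uniform continuity, $f$ varies by at most $\varepsilon$ on each left coset of every small enough open subgroup $V \leq U$.

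\begin{theorem}[Hahn--Banach, Ingleton \cite{Ing}]
If $\K$ is spherically complete, then a bounded linear form on a subspace of an ultrametric normed $\K$-vector space extends to the whole space with the same norm.
\end{theorem}

We only apply this to $C_b(G,\K)$. If the valuation is trivial then so is the supremum norm, and any linear extension of a non-zero form will do. \\

The next lemma is well known. It shows that the usual definitions of local ellipticity agree.

\begin{lemma}
\label{elliptic}
If $G$ is locally elliptic, then every compact set $C \subseteq G$ lies in a compact open subgroup.
\end{lemma}

\begin{proof}
Let $U$ be a compact open subgroup and $B := U(C \cup C^{-1} \cup \{1\})U$. By compactness $B = SU$ with $S$ finite, and since $UB = B$ we get $B^n = S^nU$ by induction. Let $L$ be a compact subgroup containing $S$. Then $\bigcup_n B^n$ is an open, hence closed, subgroup that contains $C$ and lies in the compact set $LU$.
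\end{proof}

\section{Characterization over spherically complete fields}
\label{s sc}

Here we prove Item 1 of Theorem \ref{main}. The field $\K$ is arbitrary until the last step.

\subsection{Local ellipticity}

\begin{lemma}[Ponzi scheme]
\label{ponzi}
Let a group generated by a finite set $S$ act on a set $X$ with all orbits infinite. Then there are functions $f_s : X \to \mathbb{Z}$, for $s \in S$, such that
$$\one_X = \sum_{s \in S} (f_s - s \cdot f_s).$$
\end{lemma}

\begin{proof}
We may work on one orbit at a time. So assume that the Schreier graph, which has an edge from $x$ to $sx$ for each $(s,x) \in S \times X$, is connected. It is infinite and locally finite. A \emph{ray} is an infinite path without repeated vertices, which may cross edges in either direction. By K\"onig's Lemma, every vertex of an infinite connected locally finite graph is the start of a ray.

Exhaust $X$ by finite sets $\emptyset = F_0 \subseteq F_1 \subseteq \cdots$. For each $x$, choose a ray $\rho_x$ starting at $x$ that avoids $F_n$ for the largest possible $n$. This makes sense because $x \in F_n$ for large $n$. Now fix $n$. Only finitely many edges meet $F_n$, so $X \setminus F_n$ has finitely many components, and all but finitely many $x$ lie in an infinite one. For such an $x$, some ray from $x$ avoids $F_n$, and hence so does $\rho_x$. Thus every vertex lies on only finitely many of the chosen rays.

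Let $f_s(x)$ be the number of chosen rays that cross the edge $(s,x)$ forwards, minus the number that cross it backwards. Then $\sum_s \big(f_s(x) - f_s(s^{-1}x)\big)$ is the number of chosen rays leaving $x$ minus the number entering $x$. This equals $1$, because $\rho_x$ only leaves $x$, while every other ray through $x$ enters once and leaves once.
\end{proof}

\begin{proposition}
\label{le}
A normed $\K$-amenable group is locally elliptic.
\end{proposition}

\begin{proof}
Let $m$ be an invariant mean, $S \subseteq G$ a finite set and $U$ a compact open subgroup. Every function $G/U \to \mathbb{Z}$ defines a locally constant function $G \to \K$ of norm at most $1$. If all orbits of $\langle S \rangle$ on $G/U$ were infinite, Lemma \ref{ponzi} would therefore give
$$1 = m(\one_G) = \sum_{s \in S} \big(m(f_s) - m(s \cdot f_s)\big) = 0.$$
So some orbit is finite, which means that $\langle S \rangle gU$ is compact for some $g \in G$. Then $\langle S \rangle \subseteq \langle S \rangle gUg^{-1}$ has compact closure.
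\end{proof}

\begin{remark}
This proof uses only that $m$ is additive and invariant with $m(\one_G) \neq 0$. It does not need $m$ to be bounded.
\end{remark}

\subsection{The norm}

The lower bound comes from the transversal that is normally used to pass amenability to subgroups, as in \cite[Proposition 3.6]{FF}.

\begin{lemma}
\label{lower}
Let $V \leq U \leq G$ be open subgroups. Then $G$ is partitioned into $[U:V]$ left translates of one clopen set $A$. Consequently, every invariant mean $m$ satisfies $\|m\|_{op} \geq i_\K(G)$.
\end{lemma}

\begin{proof}
Write $G = \bigsqcup_{r \in R} Ur$ and $U = \bigsqcup_{t \in T} tV$, and let $A := VR$. The open sets $tA$, for $t \in T$, partition $G$, so they are clopen. If $[U:V]$ is finite, then $1 = [U:V] \, m(\one_A)$, and so $1 \leq \big|[U:V]\big| \cdot \|m\|_{op}$.
\end{proof}

For the upper bound, let $\mathcal{H} \subseteq C_b(G,\K)$ be the linear span of the functions $g \cdot f - f$. We bound the distance from $\one_G$ to $\mathcal{H}$. This is Dixmier's criterion \cite{Dix}, which was used in the present setting in \cite[Theorem 3.1]{Schik} and \cite[Proposition 6.5]{FF}. One finite sum suffices to verify it.

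\begin{lemma}
\label{upper}
Let $G$ be locally elliptic with $i_\K(G) < \infty$. Then $m_0(\lambda \one_G + h) := \lambda$, for $\lambda \in \K$ and $h \in \mathcal{H}$, defines a linear form on $\K \one_G + \mathcal{H}$ of norm at most $i_\K(G)$.
\end{lemma}

\begin{proof}
Write $h = \sum_{j=1}^n (g_j \cdot f_j - f_j)$ and fix $\varepsilon > 0$. Choose a compact open subgroup $U$ containing all the $g_j$. Choose an open subgroup $V \leq U$ such that each $f_j$ varies by at most $\varepsilon$ on each left coset of $V$ in $U$. Let $T$ be a set of representatives for $U/V$. Each $g_j^{-1}T$ is another one, so $|\sum_{t \in T} h(t)| \leq \varepsilon$ by the ultrametric inequality. Hence
$$\frac{|\lambda|}{i_\K(G)} \leq \big|[U:V] \, \lambda\big| = \Big| \sum_{t \in T} \big(\lambda + h(t)\big) - \sum_{t \in T} h(t) \Big| \leq \max\{ \|\lambda \one_G + h\|_\infty, \, \varepsilon \}.$$
Letting $\varepsilon \to 0$ shows both that $m_0$ is well defined and that $\|m_0\|_{op} \leq i_\K(G)$.
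\end{proof}

\subsection{Proof of Theorem \ref{main p}}

\begin{proof}[Proof of Theorem \ref{main p} and of Theorem \ref{main}, Item 1]
If $m$ is an invariant mean, then $G$ is locally elliptic by Proposition \ref{le}, and $i_\K(G) \leq \|m\|_{op} < \infty$ by Lemma \ref{lower}.

Conversely, let $G$ be locally elliptic with $i_\K(G) < \infty$. As $\K$ is spherically complete, the form $m_0$ of Lemma \ref{upper} extends to $C_b(G,\K)$ with norm at most $i_\K(G)$. The extension sends $\one_G$ to $1$ and vanishes on $\mathcal{H}$, so it is an invariant mean. By Lemma \ref{lower} its norm equals $i_\K(G)$ and is the least possible.
\end{proof}

\section{Characterization over the remaining fields}
\label{s other}

It remains to see what a mean on a non-compact group, or on an infinite one, says about $\K$.

\subsection{Non-compact groups}

Let $\ell^\infty$ be the space of bounded sequences $a = (a(n))_{n \geq 1}$ in $\K$. The following fact is known \cite[Chapter 4]{vR}, and we include a proof for completeness.

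\begin{lemma}
\label{limit}
Suppose that some non-zero bounded linear form $L : \ell^\infty \to \K$ vanishes on all finitely supported sequences. Then $\K$ is spherically complete.
\end{lemma}

\begin{proof}
Let $B_0 \supseteq B_1 \supseteq \cdots$ be closed balls with centres $c_n$ and radii $r_n$. We may assume that the inclusions are strict, so that $r_0 > r_1 > \cdots > 0$. Put $M := \|L\|_{op}$. For each $n \geq 1$ there is $y \in \ell^\infty$ with $|L(y)| > (r_n/r_{n-1}) M \|y\|_\infty$. Since $|c_{n+1} - c_n| \leq r_n$, a scalar multiple $y_n$ of $y$ satisfies
$$L(y_n) = c_{n+1} - c_n, \qquad \|y_n\|_\infty \leq r_{n-1}/M.$$
Define $z \in \ell^\infty$ by $z(j) := y_1(j) + \cdots + y_j(j)$, and let $k \geq 1$. From the $k$-th term on, the sequence $z - (y_1 + \cdots + y_k)$ is bounded by $r_k/M$. Changing finitely many terms does not affect $L$, so $|L(z) - (c_{k+1} - c_1)| \leq r_k$. As $c_{k+1} \in B_k$, the point $c_1 + L(z)$ lies in $B_k$ for every $k$.
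\end{proof}

\begin{proposition}
\label{noncompact}
If a non-compact group $G$ is normed $\K$-amenable, then $\K$ is spherically complete.
\end{proposition}

\begin{proof}
Let $m$ be an invariant mean. By Proposition \ref{le} and Lemma \ref{elliptic}, $G$ contains a strictly increasing sequence $U_1 < U_2 < \cdots$ of compact open subgroups. The index of $U_1$ in their union is countably infinite. So by Lemma \ref{lower}, $G$ is partitioned into left translates $A_1, A_2, \ldots$ of one clopen set. For $a \in \ell^\infty$ let
$$f_a := \sum_{n \geq 1} n \, a(n) \, (\one_{A_n} - \one_{A_{n+1}}).$$
This function is constant on each $A_n$, and $\|f_a\|_\infty \leq \|a\|_\infty$. Hence $L(a) := m(f_a)$ is a bounded linear form on $\ell^\infty$. It vanishes on finitely supported sequences, by invariance. It is non-zero, because $f_a = \one_G$ for the constant sequence $a = 1$. Now apply Lemma \ref{limit}.
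\end{proof}

\subsection{Infinite groups}

\begin{proposition}
\label{infinite}
If an infinite group $G$ is normed $\K$-amenable, then $\K$ is complete.
\end{proposition}

\begin{proof}
By Proposition \ref{noncompact} we may assume that $G$ is compact. Being infinite, it has a strictly decreasing sequence $V_0 > V_1 > \cdots$ of open subgroups. For $n \geq 1$ choose a left coset $A_n$ of $V_n$ inside $V_{n-1} \setminus V_n$. The functions $e_n := [G:V_n] \one_{A_n}$ have disjoint supports and norm at most $1$, and an invariant mean $m$ sends each of them to $1$. If $a_n \to 0$ in $\K$, then $\sum_n a_n e_n$ converges uniformly to a $\K$-valued function $f \in C_b(G,\K)$. So $\sum_n a_n$ converges in $\K$, to $m(f)$. Applying this to the successive differences of a Cauchy sequence shows that $\K$ is complete.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}, Items 2 and 3]
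The conditions are necessary by Lemma \ref{lower} and Propositions \ref{noncompact} and \ref{infinite}.

Conversely, let $G$ be compact with $i_\K(G) < \infty$, and let $m_0$ be the form of Lemma \ref{upper}. If $V$ is an open subgroup and $g \in G$, then $\one_G \equiv [G:V] \one_{gV}$ modulo $\mathcal{H}$, and $[G:V] \neq 0$ in $\K$. So the domain of $m_0$ contains all the functions $\one_{gV}$. These span a dense subspace of $C_b(G,\K)$, and they span the whole space if $G$ is finite. Thus in Item 2 the form $m_0$ extends to $C_b(G,\K)$ by continuity, and in Item 3 it is already defined everywhere. In both cases we obtain an invariant mean of norm at most $i_\K(G)$. By Lemma \ref{lower} its norm equals $i_\K(G)$ and is the least possible.
\end{proof}

\end{document}
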